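\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\indic}{{\mathbf 1}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title[Landau levels by supersymmetry]
{Landau levels in a model of graphene:\\ a proof by supersymmetry}
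\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker and Zworski showed that, near a Dirac energy, the density of states of a
hexagonal quantum graph with small magnetic flux $h$ is a sum over Landau levels
obeying a Bohr--Sommerfeld rule, with an error $\OO(h^\infty)$ on H\"older test
functions. We give a short proof in which the trace formula and the quantization
rule follow together from two identities relating $AA^*$ and $A^*A$, where $A$ is
the hopping operator. The proof applies on the whole Dirac cone and shows that the
rule involves only even powers of $h$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note gives an elementary proof of the theorem of Becker--Zworski
\cite[Theorem 1]{BZ} which expresses the density of states of graphene in a weak
magnetic field through {\em relativistic Landau levels}.

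The model, due to Kuchment--Post \cite{KP} and, for the magnetic part, to
Br\"uning--Geyler--Pankrashkin \cite{BGP}, is a Schr\"odinger operator $H^B$ on the
hexagonal graph with periods $b_1,b_2$ -- see \S\ref{s:model}. The small parameter
is the flux through one hexagon, $h:=|b_1\wedge b_2|B>0$, and the density of states
is
\begin{equation}
\label{eq:DOS}
\rho_B(f)=\widetilde\tr\, f(H^B):=\lim_{R\to\infty}
\frac{\tr \indic_{B(R)}f(H^B)\indic_{B(R)}}{|B(R)|},\qquad B(R):=\{|x|<R\}.
\end{equation}
Let $\Delta$ be the Floquet discriminant of the potential on the edges. We fix a
Hill band $B_k$ and put
\[
\lambda:=(\Delta|_{B_k})^{-1},\qquad
a(x,\xi):=\tfrac13(1+e^{ix}+e^{i\xi}),\qquad p:=|a|^2 .
\]
For $B=0$ the dispersion relation is $\lambda(\pm\sqrt p)$. Its cones have their
tips at the Dirac energy $z_D=\lambda(0)$ and end at the saddle energies
$\lambda(\pm\frac13)$.

Theorem \ref{t:main} in \S\ref{s:DOS} states that for every open interval
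$I\Subset\lambda((-\frac13,\frac13))$ and every $\alpha>0$,
\begin{equation}
\label{eq:main}
\rho_B(f)=\frac h{\pi|b_1\wedge b_2|}\sum_{n\in\ZZ}f(z_n(h))
+\OO(\|f\|_{C^\alpha}h^\infty),\qquad f\in C^\alpha_{\rm c}(I).
\end{equation}
The sum is over the levels lying in $I$. They are given by the quantization rule
\begin{equation}
\label{eq:BS}
z_n(h)=\lambda(\kappa(nh,h)),\qquad F(\kappa(\zeta,h)^2,h)=|\zeta|,\qquad
\sgn\kappa(\zeta,h)=\sgn\zeta,
\end{equation}
where
\begin{equation}
\label{eq:F}
F(\omega,h)\sim\sum_{j=0}^\infty h^{2j}F_{2j}(\omega),\qquad F_{2j}(0)=0,\qquad
F_0(\omega)=\frac1{4\pi}\int_{\gamma_\omega}\xi\,dx .
\end{equation}
Here $F_{2j}\in C^\infty([0,\frac19))$, and both components of
$\gamma_\omega:=\{p=\omega\}\subset\TT^2_*:=\RR^2/(2\pi\ZZ)^2$ are oriented
clockwise. In \cite{BZ} the interval $I$ is a sufficiently small neighbourhood of
$z_D$, and all powers $h^j$, $j\geq2$, are allowed in the expansion of $F$.

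The proof in \cite{BZ} follows Helffer--Sj\"ostrand \cite{HS}. Krein's formula and
almost analytic extensions reduce the problem to the resolvent of a periodic
pseudodifferential system. The spectrum of a localized system is found from
microlocal arguments and the Bohr--Sommerfeld theorem of Helffer--Robert
\cite{HR2}. Its eigenfunctions then define a Grushin problem on the lattice of
wells, which is inverted in weighted spaces. For later work see Becker--Han
\cite{BH} on discrete random operators, and Becker--Fujii\'e--Wittsten \cite{BFW}
on quantization rules for $2\times2$ systems away from the crossing energy.

Our proof of \eqref{eq:main}--\eqref{eq:F} uses no resolvent estimates, no
eigenfunctions and no previously known quantization rule. The problem reduces to
$P_+=AA^*$ and $P_-=A^*A$, where $A$ is the quantization of $a$. Let $\ell_\pm$ be
the contribution of one of the two wells of $p$ to the density of states of
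$F(P_\pm,h)$. We choose $F$ so that, modulo $\OO(\|g\|_{C^2}h^\infty)$,
\begin{equation}
\label{eq:idea}
\ell_+(g)=\ell_-(g(\bullet+h)),\qquad \ell_-(g)-\ell_+(g)=\frac h{2\pi}g(0).
\end{equation}
The first identity is obtained by averaging over circles and the second by summing
a geometric series. Iterating them gives
$\ell_-(g)=\frac h{2\pi}\sum_{n\geq0}g(nh)$, and \eqref{eq:main} follows. Beyond the
spectral theorem and basic facts about Hill's equation we quote only Borel's lemma
and Whitney's theorem on even functions.

The ingredients have well known sources. The first identity in \eqref{eq:idea} is an
asymptotic form of Gendenshtein's {\em shape invariance} \cite{Ge}, which was
formulated in phase space by Rasinariu \cite{Ra}. The second is a lattice analogue
of the Aharonov--Casher count of zero modes \cite{AC}; for supersymmetry in the
Dirac model of graphene see \cite{Ez}. The averaging method is that of Weinstein
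\cite{We} and Colin de Verdi\`ere \cite{CdV}; see \cite{Ca} for quantization rules
derived from normal forms in the Moyal algebra. Semiclassical expansions in the
algebra of magnetic translations go back to Rammal--Bellissard \cite{RB}. The unitary
equivalence in \S\ref{s:eff} is a case of a theorem of Pankrashkin \cite{Pa}, of
which we give a direct proof. From \cite{BZ} we keep the effective Hamiltonian, the
passage to its square, and the final mollification, which comes from \cite{HS}.

\smallsection{Notation}
Operators are estimated in the operator norm unless we say otherwise, and
$\OO(h^\infty)$ stands for $\OO(h^N)$ for every $N$, as $h\to0$. In estimates
containing a norm of a test function the constants are independent of that function.
The Poisson bracket is
$\{r,\tilde r\}=\partial_\xi r\,\partial_x\tilde r-\partial_xr\,\partial_\xi\tilde r$.

\section{The magnetic Hamiltonian and its regularized trace}

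\subsection{The quantum graph}
\label{s:model}
Let $b_1=(\frac32,\frac{\sqrt3}2)$ and $b_2=(0,\sqrt3)$. The vertices are
$v^0_\gamma=\gamma_1b_1+\gamma_2b_2$ and
$v_\gamma^1=v^0_\gamma+(\frac12,\frac{\sqrt3}2)$, $\gamma\in\ZZ^2$. The {\em cell}
$\gamma$ consists of the three unit edges going from $v_\gamma^0$ to $v^1_\gamma$,
$v^1_{\gamma-(1,0)}$ and $v^1_{\gamma-(0,1)}$, each parametrized by $t\in(0,1)$. Let
$V\in L^2(0,1)$ be real with $V(1-t)=V(t)$. Let $d\mathbf A=B\,dx_1\wedge dx_2$, and
let $\mathbf A_e\,dt$ be the restriction of $\mathbf A$ to the edge $e$. Then $H^B$
is the self-adjoint operator $(-i\partial_t-\mathbf A_e)^2+V$, defined on those
$\psi\in\bigoplus_eH^2(e)$ which are continuous on the graph and satisfy
$\sum_{e\ni v}(-i\partial_t-\mathbf A_e)\psi_e(v)=0$ at every vertex $v$.

On $\ell^2(\ZZ^2)$ we define unitary operators
\[
U_1y(\gamma):=y(\gamma_1-1,\gamma_2),\qquad
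U_2y(\gamma):=e^{ih\gamma_1}y(\gamma_1,\gamma_2-1),\qquad U_2U_1=e^{ih}U_1U_2,
\]
and we put $A:=\frac13(1+U_1+U_2)$. The maps
$\iota_0,\iota_1:\ell^2(\ZZ^2;\CC^2)\to\ell^2(\ZZ^2;\CC^3)$,
\[
\iota_0(y_0,y_1):=3^{-\frac12}(y_0,y_0,y_0),\qquad
\iota_1(y_0,y_1):=3^{-\frac12}(y_1,U_1y_1,U_2y_1),
\]
satisfy
\begin{equation}
\label{eq:Q}
\iota_0^*\iota_0+\iota_1^*\iota_1=1,\qquad
\iota_0^*\iota_1+\iota_1^*\iota_0=Q:=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}.
\end{equation}

Let $\alpha_e:=-h\gamma_1$ on the third edge of the cell $\gamma$ and $\alpha_e:=0$ on
the other two. Both $\alpha_e$ and $\int_e\mathbf A$ have circulation $h$ around each
hexagon. Hence $\int_e\mathbf A-\alpha_e$ is the increment along $e$ of a function
$\vartheta$ on the vertices. On an edge $e$ starting at $v$ we divide $\psi_e(t)$ by
$\exp i(\vartheta(v)+\int_0^t\mathbf A_e)$. This does not change \eqref{eq:DOS}. It
turns $H^B$ into $H=-\partial_t^2+V$, acting on those
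$\psi\in H^2((0,1);\ell^2(\ZZ^2;\CC^3))$ for which
\begin{equation}
\label{eq:bc}
\psi(0)=\iota_0y\ \text{ and }\ \psi(1)=\iota_1y\ \text{ for some $y$},\qquad
\iota_0^*\psi'(0)-\iota_1^*\psi'(1)=0 .
\end{equation}
The two components of the last equation are the Kirchhoff conditions at the two
kinds of vertices.

\subsection{The trace per cell}
For any Hilbert space $\mathcal K$ the magnetic translations
$T_\nu y(\gamma):=e^{ih\nu_1\gamma_2}y(\gamma-\nu)$, $\nu\in\ZZ^2$, act on
$\ell^2(\ZZ^2;\mathcal K)$. They commute with $U_1$ and $U_2$, hence with $\iota_j$,
$Q$ and $H$ (for which $\mathcal K=L^2(0,1)^3$). We call a bounded operator $S$
between two such spaces {\em covariant} if it commutes with all $T_\nu$. Its blocks
$S(\gamma+\nu,\gamma'+\nu)$ and $S(\gamma,\gamma')$ then differ by a phase, which is
$1$ when $\gamma=\gamma'$. With $\tau(S):=\tr_{\mathcal K}S(0,0)$ this gives
\begin{equation}
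\label{eq:cyc}
\tau(S^*S)=\sum_\gamma\|S(\gamma,0)\|^2_{\rm HS}
=\sum_\gamma\|S(0,-\gamma)\|^2_{\rm HS}=\tau(SS^*).
\end{equation}
For covariant operators on $\ell^2(\ZZ^2)$ we have $|\tau(S)|\leq\|S\|$ and, by
polarization, $\tau(S\tilde S)=\tau(\tilde SS)$.

\subsection{Reduction to the effective Hamiltonian}
\label{s:eff}
Let $c_z,s_z$ be the solutions of $-\psi''+V\psi=z\psi$ with Cauchy data $(1,0)$ and
$(0,1)$ at $t=0$. As $V$ is symmetric, $\Delta(z)=c_z(1)=s_z'(1)$. We recall that
$\Delta$ maps $B_k$ bijectively onto $[-1,1]$, with $\Delta'\neq0$ in the interior
\cite[\S XIII.16]{RS}.

\begin{prop}
\label{p:red}
For $f\in C_{\rm c}(\lambda((-\frac13,\frac13)))$ the limit \eqref{eq:DOS} exists and
\[
\rho_B(f)=|b_1\wedge b_2|^{-1}\,\tau\big(f(\lambda(Q))\big).
\]
\end{prop}

\begin{proof}
Put $\mathcal I:=\lambda([-\frac13,\frac13])$. For $z\in\mathcal I$ the Wronskian
identity $\Delta(z)^2-c_z'(1)s_z(1)=1$ shows that $s_z(1)\neq0$. Let
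$\sigma_z:=s_z/s_z(1)$. Comparing values at $t=0,1$ we get
\begin{equation}
\label{eq:cs}
c_z(t)=\sigma_z(1-t)+\Delta(z)\sigma_z(t).
\end{equation}
Let $Z_1$ be the restriction of $\lambda(Q)$ to
$\mathcal H_1:=\ran\indic_{[-1/3,1/3]}(Q)$, and $Z_2$ the restriction of $H$ to
$\mathcal H_2:=\ran\indic_{\mathcal I}(H)$. For $Z=Z_j$, $y\in\mathcal H_j$ and a
bounded map $\Xi:\mathcal H_j\to\ell^2(\ZZ^2;\CC^2)$, consider
\begin{equation}
\label{eq:ansatz}
\psi(t)=\iota_0\,\Xi\,\sigma_Z(1-t)y+\iota_1\,\Xi\,\sigma_Z(t)y .
\end{equation}
Then $\psi(0)=\iota_0\Xi y$, $\psi(1)=\iota_1\Xi y$ and, by \eqref{eq:Q},
\begin{equation}
\label{eq:Kir}
\iota_0^*\psi'(0)-\iota_1^*\psi'(1)=(Q\,\Xi-\Xi\,\Delta(Z))\,s_Z(1)^{-1}y .
\end{equation}

First let $Z=Z_1$ and let $\Xi$ be the inclusion. Then \eqref{eq:Kir} vanishes, so
$\Gamma y:=\psi$ satisfies \eqref{eq:bc}, and $H\Gamma=\Gamma Z_1$. Hence $\Gamma$ is
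a bounded injection of $\mathcal H_1$ into $\mathcal H_2$.

To see that it is onto, let $E(t)\psi:=\psi(t)$ for $\psi\in\mathcal H_2$. Since
$\mathcal H_2\subset H^2$, the operators $E(t)$ and $E'(t)$ are bounded, and by
\eqref{eq:bc} we have $E(0)=\iota_0\Xi$, $E(1)=\iota_1\Xi$ for a bounded $\Xi$. Also
$-E''+VE=EZ_2$, so uniqueness for the Cauchy problem gives
$E(t)=E(0)c_{Z_2}(t)+E'(0)s_{Z_2}(t)$. We eliminate $E'(0)$ by setting $t=1$ and use
\eqref{eq:cs}. This shows that every $\psi\in\mathcal H_2$ has the form
\eqref{eq:ansatz} with $Z=Z_2$ and $y=\psi$. Now \eqref{eq:bc} and \eqref{eq:Kir} give
$Q\,\Xi=\Xi\,\Delta(Z_2)$. Thus $\Xi$ maps into $\mathcal H_1$, $\Xi Z_2=Z_1\Xi$, and
\eqref{eq:ansatz} reads $\psi=\Gamma\,\Xi\psi$.

It follows that $W:=\Gamma(\Gamma^*\Gamma)^{-\frac12}:\mathcal H_1\to\mathcal H_2$ is
unitary, commutes with all $T_\nu$, and satisfies $WZ_1=Z_2W$. We may assume that
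$f\geq0$. Applying \eqref{eq:cyc} to $S=Wf(\lambda(Q))^{\frac12}$ we obtain
$\tau(f(H))=\tau(f(\lambda(Q)))<\infty$. Finally, $\tr\indic_Df(H)\indic_D$ is
additive and increasing in $D$, and equals $\tau(f(H))$ when $D$ is a cell. The
number of cells contained in $B(R)$ and the number of cells meeting $B(R)$ are both
$|B(R)|/|b_1\wedge b_2|+\OO(R)$.
\end{proof}

\section{Symbolic calculus}

The small amount of semiclassical calculus that we need follows from Fourier series.
For $r=\sum\hat r(m,n)e^{i(mx+n\xi)}\in C^\infty(\TT^2_*)$ we put
\[
\Op(r):=\sum\hat r(m,n)W_{m,n},\qquad W_{m,n}:=e^{ihmn/2}U_1^mU_2^n .
\]
This operator is covariant, $\Op(r)^*=\Op(\bar r)$, $\tau(\Op(r))=\hat r(0,0)$, and
\[
\|\hat r\|_{\ell^2}\leq\|\Op(r)\|\leq\|\hat r\|_{\ell^1}\leq C\|r\|_{C^2}.
\]
Expanding the exponential in
$W_{m,n}W_{m',n'}=e^{ih(nm'-mn')/2}W_{m+m',n+n'}$ gives
\begin{equation}
\label{eq:prod}
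\begin{gathered}
\Op(r)\Op(\tilde r)=\sum_{j<N}h^j\Op(\beta_j(r,\tilde r))
+\OO(h^N\|r\|_{C^{N+2}}\|\tilde r\|_{C^{N+2}}),\\
\beta_j(r,\tilde r):=\frac{(\partial_\xi\partial_{x'}-\partial_x\partial_{\xi'})^j}
{(2i)^jj!}\,r(x,\xi)\tilde r(x',\xi')\Big|_{(x',\xi')=(x,\xi)}
=(-1)^j\beta_j(\tilde r,r).
\end{gathered}
\end{equation}
We say that an $h$-dependent operator $R$ has the formal series $r=\sum h^jr_j$ as its
{\em symbol} if $R=\sum_{j<N}h^j\Op(r_j)+\OO(h^N)$ for all $N$. The symbol is unique,
so it is real when $R=R^*$. A product has the symbol
$r\#\tilde r:=\sum h^j\beta_j(r,\tilde r)$, and this is a local operation. In
particular, $P_+:=AA^*$ and $P_-:=A^*A$ have the symbols $\sum(\pm h)^jp_j$, where
$p_j=\beta_j(a,\bar a)$:
\[
p_0=p,\qquad p_1=\tfrac12J,\qquad J:=\tfrac1i\{a,\bar a\}=\tfrac29\sin(\xi-x).
\]

Suppose that $\Phi=\Phi^*$ has the symbol $u$, and that $R$ has the symbol $r$. The
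$N$-fold commutator of $R$ with $\Phi$ is $\OO(h^N)$. Hence Taylor's formula for
$s\mapsto e^{-is\Phi}Re^{is\Phi}$ shows that
\begin{equation}
\label{eq:conj}
\begin{gathered}
e^{\mp i\Phi}Re^{\pm i\Phi}\ \text{ has the symbol }\ e^{\pm\mathcal D}r,\\
\mathcal Dr:=i(r\#u-u\#r)=2i\sum_{j\text{ odd}}h^j\beta_j(r,u)=h\{r,u\}+\cdots .
\end{gathered}
\end{equation}
We note that $\mathcal D$ preserves real symbols.

The next lemma is the functional calculus of Helffer--Robert \cite{HR1} in our
setting.

\begin{lemm}
\label{l:fc}
For $G\in C^\infty_{\rm c}(\RR)$ the operator $G(P_\pm)$ has the symbol
$\sum(\pm h)^j\mathcal L_jG$. Here $\mathcal L_jG$ is a finite linear combination of
the functions $G^{(l)}(p)$, with coefficients in $C^\infty(\TT^2_*)$ independent of
$G$, and
\[
\mathcal L_0G=G(p),\qquad\mathcal L_1G=\tfrac12JG'(p).
\]
\end{lemm}

\begin{proof}
Define $e_j(t)\in C^\infty(\TT^2_*)$ by
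\[
\partial_te_j=i\sum_{l+m+n=j}\beta_l(p_m,e_n),\qquad e_j(0)=\delta_{j0}.
\]
By induction $e^{-itp}e_j$ is a polynomial in $t$, and $e_0=e^{itp}$,
$e_1=itp_1e^{itp}$. Let $E_\pm(t):=\sum_{j<N}(\pm h)^j\Op(e_j(t))$. By
\eqref{eq:prod}, both $\partial_tE_+-iP_+E_+$ and $\partial_tE_--iE_-P_-$ are
$\OO(h^N(1+|t|)^{M})$ for some $M=M(N)$. Duhamel's formula gives
$e^{itP_\pm}=E_\pm(t)+\OO(h^N(1+|t|)^{M+1})$. The lemma follows with
$\mathcal L_jG:=\frac1{2\pi}\int\widehat G(t)e_j(t)\,dt$.
\end{proof}

Test functions varying on scales much smaller than $h$ are handled by the following
estimate.

\begin{lemm}
\label{l:int}
Let $S_1,S_2$ be self-adjoint with norms at most $K$, let $Y$ be bounded, and put
$R:=S_1Y-YS_2$. Let $g\in C^2(\RR)$, and let $\Pi_j$ be spectral projections of $S_j$
such that $g(S_j)=\Pi_jg(S_j)$. Then
\[
\|g(S_1)Y-Yg(S_2)\|\leq C_K\|g\|_{C^2}\big(\|\Pi_1R\|+\|R\Pi_2\|\big).
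\]
The same inequality holds for the trace norm.
\end{lemm}

\begin{proof}
After cutting $g$ off outside $[-K,K]$ we have
$\int|t\hat g(t)|\,dt\leq C_K\|g\|_{C^2}$, and
\[
T:=g(S_1)Y-Yg(S_2)=\frac i{2\pi}\int_\RR\hat g(t)\int_0^te^{isS_1}Re^{i(t-s)S_2}
\,ds\,dt .
\]
This bounds $\Pi_1T$ and $T\Pi_2$. Since $(1-\Pi_1)T(1-\Pi_2)=0$, we have
$T=\Pi_1T+(1-\Pi_1)T\Pi_2$.
\end{proof}

\section{Analysis of the wells}

If $|w|<\frac13$ then $0<|3w-1|<2$. The equation $a=w$, that is
$e^{ix}+e^{i\xi}=3w-1$, therefore has exactly two solutions. They are exchanged by
$x\leftrightarrow\xi$, and $J\neq0$ at both. The Jacobian of $a$ has modulus $|J|/2$,
so $a$ maps each of the {\em wells}
\[
\Omega_\pm:=\{p<\tfrac19,\ \pm J>0\},\qquad\Omega_-=-\Omega_+,
\]
diffeomorphically onto the disc $|w|<\frac13$. We have $p\geq\frac19$ when
$x\in\{0,\pi\}$, and $(\frac{2\pi}3,-\frac{2\pi}3)\in\Omega_+$. Hence
$\Omega_\pm\subset\{0<\pm x<\pi\}$. On $\Omega_+$ we use $w=a=\sqrt p\,e^{i\theta}$
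as a coordinate. Then
\begin{equation}
\label{eq:polar}
\{p,r\}=iJ(\bar w\partial_{\bar w}-w\partial_w)r=-J\partial_\theta r,\qquad
dx\,d\xi=J^{-1}dp\,d\theta .
\end{equation}

\subsection{Construction of the quantization rule}

\begin{prop}
\label{p:shape}
There exist real functions $F_{2j}\in C^\infty([0,\frac19))$ and
$u_{2j}\in C^\infty(\Omega_+)$, with $F_{2j}(0)=0$ and $F_0$ as in \eqref{eq:F}, such
that
\begin{equation}
\label{eq:shape}
e^{\mathcal D}F^+-e^{-\mathcal D}F^-=h\quad\text{on }\Omega_+,\qquad
F^\pm:=\sum_{j,l}h^{2j}(\pm h)^l\mathcal L_lF_{2j},
\end{equation}
as formal series. Here $\mathcal D$ is given by \eqref{eq:conj} with
$u=\sum h^{2j}u_{2j}$.
\end{prop}

\begin{proof}
The substitution $h\mapsto-h$ exchanges $F^+$ with $F^-$ and $\mathcal D$ with
$-\mathcal D$. Hence only odd powers of $h$ occur in \eqref{eq:shape}. By Lemma
\ref{l:fc} and \eqref{eq:polar}, the equation for the coefficient of $h^{2j+1}$,
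divided by $J$, is
\begin{equation}
\label{eq:hom}
F_{2j}'(p)+\partial_\theta v_j=y_j,\qquad
v_j:=\begin{cases}-2F_0'(p)u_0,&j=0,\\
-2F_0'(p)u_{2j}-2F_{2j}'(p)u_0,&j\geq1.\end{cases}
\end{equation}
Here $y_0=1/J$, and for $j\geq1$ the function $y_j\in C^\infty(\Omega_+;\RR)$ is
determined by $F_{2l},u_{2l}$ with $l<j$. An integration by parts shows that
\eqref{eq:hom} is solved by
\[
F_{2j}'(|w|^2)=\frac1{2\pi}\int_0^{2\pi}y_j(e^{it}w)\,dt,\qquad
v_j(w)=\frac1{2\pi}\int_0^{2\pi}t\,y_j(e^{it}w)\,dt .
\]
The first integral is smooth and rotation invariant. It is a smooth function of
$|w|^2$, because a smooth even function of $s\in\RR$ is a smooth function of $s^2$
\cite{Wh}. Since $J>0$ we have $F_0'>0$, so $v_j$ determines $u_{2j}$. We fix the
constants of integration by $F_{2j}(0)=0$.

By \eqref{eq:polar}, $2\pi F_0(\omega)$ is the area of $\Omega_+\cap\{p\leq\omega\}$.
This is half of the area enclosed by $\gamma_\omega$, which gives the formula for
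$F_0$.
\end{proof}

We now fix $0<\delta<\delta'<\frac19$. Without changing $F_{2j}$ on $[0,\delta']$ or
$u_{2j}$ on $\Omega_+\cap\{p\leq\delta'\}$, we turn them into real functions in
$C^\infty_{\rm c}((-1,2))$ and $C^\infty(\TT^2_*)$, keeping $F_0'>0$ on $[0,1]$.
Borel's lemma provides real asymptotic sums $F(\bullet,h)$ and $u(\bullet,h)$, with
$F(0,h)=0$. For small $h$ we have $\partial_\omega F\geq c>0$ on
$[0,1]\supset\Spec P_\pm$. We often drop $h$ from the notation and put
\[
X:=e^{i\Op(u)},\qquad N_+:=X^*F(P_+)X,\qquad N_-:=XF(P_-)X^*,\qquad
\Pi_\pm:=\indic_{[0,\delta]}(P_\pm).
\]
By Lemma \ref{l:fc}, \eqref{eq:conj} and \eqref{eq:shape}, the symbol of $N_+-N_--h$
vanishes on $\Omega_+\cap\{p<\delta'\}$.

We call an operator {\em negligible} if it has a symbol vanishing on $\{p<\delta'\}$.
By \eqref{eq:conj} this property is preserved under conjugation by $X$ and by $X^*$.
Moreover,
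\begin{equation}
\label{eq:negl}
R\text{ is negligible}\ \Longrightarrow\ R\,\Pi_\pm=\OO(h^\infty),\quad
\Pi_\pm R=\OO(h^\infty).
\end{equation}
Indeed, let $G\in C^\infty_{\rm c}((-1,\delta'))$ be equal to $1$ on $[0,\delta]$.
Then $\Pi_\pm=G(P_\pm)\Pi_\pm$, while $RG(P_\pm)$ and $G(P_\pm)R$ have the symbol $0$
by Lemma \ref{l:fc}.

\subsection{Two trace identities}
The wells can be separated by a function of $x$ alone. We identify such functions with
their quantizations. They multiply pointwise, and
\begin{equation}
\label{eq:shiftx}
U_2\,r(x)=r(x+h)\,U_2,\qquad
\tau(r(x)U_2^m)=\frac{\delta_{m0}}{2\pi}\int_0^{2\pi}r(x)\,dx .
\end{equation}
Choose $0<\epsilon\leq\frac18$ so that $3\epsilon<|x|<\pi-3\epsilon$ on
$\{p\leq\delta'\}$, and choose $\chi\in C^\infty(\RR/2\pi\ZZ;[0,1])$ with
\[
\chi=1\ \text{ on }[\epsilon,\pi-\epsilon],\qquad\chi(x)+\chi(-x)=1 .
\]
Let $\mathcal G$ be the space of functions $g$ on $\RR$ which have finite $C^2$ norm
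and vanish on $[F(\delta,h),\infty)$. It is invariant under $g\mapsto g(\bullet+h)$.
For $g\in\mathcal G$ we have $g(F(P_\pm))=\Pi_\pm g(F(P_\pm))$, and we define
\[
\ell_\pm(g):=\tau\big(\chi\,g(F(P_\pm))\big).
\]

\begin{lemm}
\label{l:shift}
For $g\in\mathcal G$, \ $\ell_+(g)=\ell_-(g(\bullet+h))+\OO(\|g\|_{C^2}h^\infty)$.
\end{lemm}

\begin{proof}
Within $\{p<\delta'\}$ the function $\chi$ equals $1$ on $\Omega_+$ and $0$ on
$\Omega_-$. Hence $R:=N_+\chi-\chi(N_-+h)$ is negligible. We apply Lemma \ref{l:int}
with $S_1=N_+$, $S_2=N_-+h$, $\Pi_1=X^*\Pi_+X$ and $\Pi_2=X\Pi_-X^*$. By
\eqref{eq:negl}, used for $XRX^*$ and $X^*RX$, we get
\[
g(N_+)\chi-\chi\,g(N_-+h)=\OO(\|g\|_{C^2}h^\infty).
\]
Taking traces,
\[
\tau\big(X\chi X^*g(F(P_+))\big)=\tau\big(X^*\chi X\,g(F(P_-)+h)\big)
+\OO(\|g\|_{C^2}h^\infty).
\]
By \eqref{eq:conj}, $X\chi X^*-\chi$ and $X^*\chi X-\chi$ are negligible. Another use
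of \eqref{eq:negl} completes the proof.
\end{proof}

\begin{lemm}
\label{l:index}
For $g\in\mathcal G$, \
$\ell_-(g)-\ell_+(g)=\dfrac h{2\pi}g(0)+\OO(\|g\|_{C^1}h^\infty)$.
\end{lemm}

\begin{proof}
We first construct a covariant operator $L=\OO(1)$ such that
\begin{equation}
\label{eq:L}
[A,\chi]=LA+\OO(h^\infty),\qquad\Pi_+L=\OO(h^\infty),\qquad\tau(L)=-\frac h{2\pi}.
\end{equation}
With $\mu(x):=1+e^{ix}$ we have
\[
3A=(1-T)U_2,\quad T:=-\mu(x)U_2^{-1},\qquad
3[A,\chi]=d(x)U_2,\quad d(x):=\chi(x+h)-\chi(x).
\]
For $h<\epsilon$ we can write $d=d_0+d_\pi$, where $d_0$ and $d_\pi$ are supported
within $2\epsilon\leq\frac14$ of $0$ and of $\pi$, and $\int d_\pi=-h$. Within $\frac12$
of $\pi$ we have $|\mu|\leq\frac23$, and within $\frac12$ of $0$ we have
$|\mu|\geq\frac32$. So for $0\leq m\leq M:=\lfloor1/(4h)\rfloor$ the operators
\[
d_\pi T^m=(-1)^md_\pi(x)\prod_{j=0}^{m-1}\mu(x-jh)\,U_2^{-m},\qquad
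S_m:=(-1)^md_0(x)\prod_{j=1}^m\mu(x+jh)^{-1}\,U_2^m
\]
have norms at most $(\frac23)^m$. Also $S_0=d_0$ and $S_mT=S_{m-1}$. We put
\[
L:=\sum_{m=0}^{M-1}d_\pi T^m-\sum_{m=1}^MS_m,\qquad\text{so that}\qquad
L(1-T)=d-d_\pi T^M-S_M .
\]
This gives the first property in \eqref{eq:L}. Let $\eta(x)$ be smooth, equal to $1$
within $2\epsilon$ of $\{0,\pi\}$, and supported within $3\epsilon$ of that set. Then
$\eta$ is negligible and $L=\eta L$, so the second property follows from
\eqref{eq:negl}. By \eqref{eq:shiftx}, $\tau(L)=\tau(d_\pi)=-h/2\pi$.

Now write $g(F(\omega))=g(0)+\omega G(\omega)$ on $[0,1]$, and put
$Y:=G(P_-)A^*=\OO(\|g\|_{C^1})$. Since $AG(P_-)=G(P_+)A$,
\[
g(F(P_-))=g(0)+YA,\qquad g(F(P_+))=g(0)+AY .
\]
Hence $\ell_-(g)-\ell_+(g)=\tau(\chi YA-\chi AY)=\tau([A,\chi]Y)$. By \eqref{eq:L},
modulo $\OO(\|g\|_{C^1}h^\infty)$ this equals
\[
\tau(LAY)=\tau\big(g(F(P_+))\Pi_+L\big)-g(0)\tau(L)
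=\frac h{2\pi}g(0)+\OO(\|g\|_{C^0}h^\infty).\qedhere
\]
\end{proof}

\section{Density of states}
\label{s:DOS}

\subsection{The trace formula}
We can now prove the result described in the introduction.

\begin{theo}
\label{t:main}
Let $I\Subset\lambda((-\frac13,\frac13))$ be an open interval and let $\alpha>0$.
Choose $\delta<\frac19$ with $\Delta^2<\delta$ on $\bar I$, and let $F$ be the function
constructed above, so that \eqref{eq:F} holds on $[0,\delta]$. Then, with $z_n(h)$
given by \eqref{eq:BS},
\[
\widetilde\tr\,f(H^B)=\frac h{\pi|b_1\wedge b_2|}\sum_{n\in\ZZ}f(z_n(h))
+\OO(\|f\|_{C^\alpha}h^\infty),\qquad f\in C^\alpha_{\rm c}(I).
\]
\end{theo}

\begin{proof}
Let $g\in\mathcal G$, and let $\equiv$ denote equality modulo
$\OO(\|g\|_{C^2}h^\infty)$. Lemmas \ref{l:shift} and \ref{l:index} give
$\ell_-(g)\equiv\frac h{2\pi}g(0)+\ell_-(g(\bullet+h))$. Translation does not change
the $C^2$ norm, and after $\OO(1/h)$ steps the translate of $g$ vanishes on
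$[0,\infty)\supset\Spec F(P_-)$. Therefore
\[
\ell_-(g)\equiv\frac h{2\pi}\sum_{n\geq0}g(nh),\qquad
\ell_+(g)\equiv\frac h{2\pi}\sum_{n\geq1}g(nh).
\]
Conjugation by the reflection $y(\gamma)\mapsto y(-\gamma)$ preserves $\tau$ and takes
$U_j$ to $U_j^{-1}$. It therefore exchanges $P_+$ with $P_-$ and $\chi$ with $1-\chi$.
Hence $\tau((1-\chi)g(F(P_\pm)))=\ell_\mp(g)$. As $Q^2=\diag(P_+,P_-)$, we obtain
\begin{equation}
\label{eq:comb}
\tau\big(g(F(Q^2))\big)=2\ell_+(g)+2\ell_-(g)\equiv\frac h\pi\sum_{n\in\ZZ}g(|n|h).
\end{equation}

We may assume that $\alpha\leq1$. Let $\varphi\in C^\alpha$ be supported in a fixed
compact subset of $(-\sqrt\delta,\sqrt\delta)$, and put
\[
g(\zeta):=\tfrac12\big(\varphi(\kappa(\zeta,h))+\varphi(-\kappa(\zeta,h))\big)
\quad\text{for }|\zeta|\leq F(\delta,h),\qquad g(\zeta):=0\quad\text{otherwise}.
\]
Since $\partial_\omega F\geq c$, the function $\kappa(\bullet,h)$ is bounded in
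$C^{1/2}$. Hence $\|g\|_{C^{\alpha/2}}\leq C\|\varphi\|_{C^\alpha}$, and $\supp g$ stays
at a fixed distance from $F(\delta,h)$. Mollifying $g$ on the scale $h^N$ gives
$g_N\in\mathcal G$ with
\[
\|g-g_N\|_{C^0}\leq Ch^{N\alpha/2}\|\varphi\|_{C^\alpha},\qquad
\|g_N\|_{C^2}\leq Ch^{-2N}\|\varphi\|_{C^0}.
\]
Replacing $g_N$ by $g$ changes the first and last terms of \eqref{eq:comb} by
$\OO(\|g-g_N\|_{C^0})$. As $N$ is arbitrary, these two terms agree for $g$ up to
$\OO(\|\varphi\|_{C^\alpha}h^\infty)$. Now
$g(F(Q^2))=\frac12(\varphi(Q)+\varphi(-Q))$, and conjugation by $\diag(1,-1)$ shows that
$\tau(\varphi(-Q))=\tau(\varphi(Q))$. Since $\kappa$ is odd in $\zeta$,
\begin{equation}
\label{eq:trQ}
\tau(\varphi(Q))=\frac h\pi\sum_{n\in\ZZ}\varphi(\kappa(nh,h))
+\OO(\|\varphi\|_{C^\alpha}h^\infty).
\end{equation}
We take $\varphi=f\circ\lambda$ and apply Proposition \ref{p:red}.
\end{proof}

\begin{rem}
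An error $\OO(h^\infty)$ in the equation for $\kappa$ in \eqref{eq:BS} moves each of the
$\OO(1/h)$ levels by $\OO(h^\infty)$. The theorem therefore does not depend on the
choice of the asymptotic sum in \eqref{eq:F}.
\end{rem}

\subsection{Comparing the two definitions of the levels}
In \cite{BZ} the numbers $\kappa(nh,h)$ are also characterized as the eigenvalues near
$0$ of the Weyl quantization $q_0^{\rm w}=q_0^{\rm w}(x,hD)$ on $L^2(\RR;\CC^2)$, where
\[
q_0:=q+(1-\chi_0)\diag(-1,1),\qquad q:=\begin{pmatrix}0&a\\\bar a&0\end{pmatrix}.
\]
Here $\chi_0\in C^\infty_{\rm c}(\RR^2;[0,1])$ equals $1$ for
$\|(x,\xi)\|_\infty<\pi+\frac1{10}$ and $0$ for $\|(x,\xi)\|_\infty>\pi+\frac2{10}$. The
proof of Theorem \ref{t:main} did not need this operator, but we check that it gives the
same levels. For this we use the composition formula, elliptic parametrices and trace
class estimates of the Weyl calculus on $\RR$ \cite[Chapters 7--9]{DS}.

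\begin{prop}
In a fixed neighbourhood of $0$ the spectrum of $q_0^{\rm w}$, counted with multiplicity,
consists of two eigenvalues $\kappa(nh,h)+\OO(h^\infty)$ for each $n$.
\end{prop}

\begin{proof}
Choose a real $\psi\in C_{\rm c}^\infty(\{\|(x,\xi)\|_\infty<\pi+\frac1{10}\})$ whose
$(2\pi\ZZ)^2$-translates sum to $1$. If $\varphi$ is a polynomial, then
$\varphi(q^{\rm w})=r^{\rm w}$ and $\varphi(Q)=\Op(r)$ with the same periodic $r$, because
the operators $(e^{i(mx+n\xi)})^{\rm w}$ multiply like the $W_{m,n}$. Thus
\begin{equation}
\label{eq:unfold}
\tr\psi^{\rm w}\varphi(q^{\rm w})=\frac1{2\pi h}\int_{\RR^2}\psi\tr_{\CC^2}r\,dx\,d\xi
=\frac{2\pi}h\,\tau(\varphi(Q)).
\end{equation}
By uniform approximation the outer terms agree for all continuous $\varphi$.

Choose $0<\delta_0<\sqrt\delta$ so that $q_0^2=p+(1-\chi_0)^2>9\delta_0^2$ on
$\supp(1-\psi)$. Let $\Pi_0$ and $\Pi$ be the spectral projections of $q_0^{\rm w}$ and
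$q^{\rm w}$ for $[-\delta_0,\delta_0]$. The parametrix construction gives $E(z)$,
holomorphic near $|z|\leq2\delta_0$, with
$E(z)(q_0^{\rm w}-z)=1-\psi^{\rm w}+\OO(h^\infty)$. We multiply on the right by
$(q_0^{\rm w}\Pi_0-z)^{-1}\Pi_0$ and integrate over $|z|=2\delta_0$, obtaining
$(1-\psi^{\rm w})\Pi_0=\OO(h^\infty)$. In particular
$\Pi_0\leq2\Pi_0\psi^{\rm w}\Pi_0$, so $\Pi_0$ has rank $\OO(1/h)$.

Up to $\OO(h^\infty)$ in trace norm, $R:=q_0^{\rm w}\psi^{\rm w}-\psi^{\rm w}q^{\rm w}$
has a symbol supported in the compact set $\supp\nabla\psi$, near which $q=q_0$. The same
contour argument shows that $\Pi_0R$ and $R\,\Pi$ are $\OO(h^\infty)$ in trace norm. For
$\varphi\in C^2_{\rm c}((-\delta_0,\delta_0))$, Lemma \ref{l:int}, \eqref{eq:unfold} and
\eqref{eq:trQ} now give, modulo $\OO(\|\varphi\|_{C^2}h^\infty)$,
\[
\tr\varphi(q_0^{\rm w})\equiv\tr\varphi(q_0^{\rm w})\psi^{\rm w}
\equiv\tr\psi^{\rm w}\varphi(q^{\rm w})\equiv2\sum_{n\in\ZZ}\varphi(\kappa(nh,h)).
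\]
The points $\kappa(nh,h)$ are at least $ch$ apart. Fix $N\geq2$ and test with bump
functions varying on the scale $h^N$. For small $h$ we find that every eigenvalue in
$[-\delta_0/2,\delta_0/2]$ lies within $h^N$ of some $\kappa(nh,h)$, and that each
$\kappa(nh,h)$ in the interior of this interval has exactly two eigenvalues that close
to it.
\end{proof}

\begin{thebibliography}{BFW}

\bibitem[AC]{AC} Y.~Aharonov and A.~Casher,
{\em Ground state of a spin-$1/2$ charged particle in a two-dimensional magnetic field},
Phys. Rev. A {\bf 19} (1979), 2461--2462.

\bibitem[BFW]{BFW} S.~Becker, S.~Fujii\'e and J.~Wittsten,
{\em Bohr--Sommerfeld rules for systems}, arXiv:2508.21013.

\bibitem[BH]{BH} S.~Becker and R.~Han,
{\em Density of states and delocalization for discrete magnetic random Schr\"odinger
operators}, arXiv:2004.06189.

\bibitem[BZ]{BZ} S.~Becker and M.~Zworski,
{\em Magnetic oscillations in a model of graphene},
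Comm. Math. Phys. {\bf 367} (2019), 941--989; arXiv:1801.01931.

\bibitem[BGP]{BGP} J.~Br\"uning, V.~Geyler and K.~Pankrashkin,
{\em Cantor and band spectra for periodic quantum graphs with magnetic fields},
Comm. Math. Phys. {\bf 269} (2007), 87--105.

\bibitem[C+]{Ca} M.~Cargo, A.~Gracia-Saz, R.~G.~Littlejohn, M.~W.~Reinsch and
P.~de~M.~Rios, {\em Moyal star product approach to the Bohr--Sommerfeld approximation},
arXiv:math-ph/0409039.

\bibitem[CdV]{CdV} Y.~Colin de Verdi\`ere,
{\em La m\'ethode de moyennisation en m\'ecanique semi-classique},
Journ\'ees \'Equations aux d\'eriv\'ees partielles (1996), 1--11.

\bibitem[DS]{DS} M.~Dimassi and J.~Sj\"ostrand,
{\em Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem[Ez]{Ez} M.~Ezawa,
{\em Supersymmetry and unconventional quantum Hall effect in graphene},
arXiv:cond-mat/0606084.

\bibitem[Ge]{Ge} L.~E.~Gendenshtein,
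{\em Derivation of exact spectra of the Schr\"odinger equation by means of
supersymmetry}, JETP Lett. {\bf 38} (1983), 356--359.

\bibitem[HR1]{HR1} B.~Helffer and D.~Robert,
{\em Calcul fonctionnel par la transformation de Mellin et op\'erateurs admissibles},
J. Funct. Anal. {\bf 53} (1983), 246--268.

\bibitem[HR2]{HR2} B.~Helffer and D.~Robert,
{\em Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 41} (1984), 291--331.

\bibitem[HS]{HS} B.~Helffer and J.~Sj\"ostrand,
{\em On diamagnetism and de Haas--van Alphen effect},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 52} (1990), 303--375.

\bibitem[KP]{KP} P.~Kuchment and O.~Post,
{\em On the spectra of carbon nano-structures},
Comm. Math. Phys. {\bf 275} (2007), 805--826.

\bibitem[Pa]{Pa} K.~Pankrashkin,
{\em An example of unitary equivalence between self-adjoint extensions and their
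parameters}, arXiv:1212.6798.

\bibitem[RB]{RB} R.~Rammal and J.~Bellissard,
{\em An algebraic semi-classical approach to Bloch electrons in a magnetic field},
J. Phys. France {\bf 51} (1990), 1803--1830.

\bibitem[Ra]{Ra} C.~Rasinariu, {\em Shape invariance in phase space}, arXiv:1204.6495.

\bibitem[RS]{RS} M.~Reed and B.~Simon,
{\em Methods of modern mathematical physics IV: Analysis of operators},
Academic Press, 1978.

\bibitem[We]{We} A.~Weinstein,
{\em Asymptotics of eigenvalue clusters for the Laplacian plus a potential},
Duke Math. J. {\bf 44} (1977), 883--892.

\bibitem[Wh]{Wh} H.~Whitney, {\em Differentiable even functions},
Duke Math. J. {\bf 10} (1943), 159--160.

\end{thebibliography}

\end{document}
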